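# The choice number of complete multipartite graphs with arbitrary part sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gazit and Krivelevich found the asymptotic choice number of a complete multipartite graph with a fixed number of parts, none of them too small. We remove both restrictions: one explicit formula gives the asymptotic choice number of every complete multipartite graph $G$ with $\mathrm{ch}(G)/\chi(G)\to\infty$. In the complementary range we treat $k$ parts of a fixed size $m$. We prove that $\mathrm{ch}(K_{m*k})=g(m)k+O_m(1)$, where $g(m)$ is the integrality gap of weighted set cover on $m$ points. In particular, $\mathrm{ch}(K_{5*k})=8k/5+O(1)$ and $\mathrm{ch}(K_{6*k})=5k/3+O(1)$.

## 1. Introduction

The choice number $\mathrm{ch}(G)$ is the least $\ell$ such that $G$ can be properly coloured from any assignment of lists of size at least $\ell$.

Throughout, $G$ is complete multipartite with $k=s+1\ge2$ parts $V_0,\dots,V_s$, of sizes
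$$n=n_0\ge n_1\ge\dots\ge n_s\ge1 .$$
We assume $n_1\ge 2$, since otherwise $\mathrm{ch}(G)=k$. We write $K_{m*k}$ for the graph with $k$ parts of size $m$. For real $r>0$ put
$$p_i(r)=1-n_i^{-1/r},\qquad P(r)=\sum_{i=1}^s p_i(r),\qquad M=\sum_{i=1}^s n_i .$$
We often use the bound $p_i(r)\le(\ln n_i)/r$. Let $\rho$ be the unique solution of $\sum_{i=0}^s p_i(\rho)=1$. Then
$$r\le\rho\iff -r\ln P(r)\le \ln n. \tag{1}$$

### Previous results

Erdős, Rubin and Taylor [8] proved that $\mathrm{ch}(K_{n,n})\sim\log_2 n$. Gazit and Krivelevich [9] proved that $\mathrm{ch}(G)\sim\rho$ (their root $x_0$ is $n^{1/\rho}$) in two cases:

- $k=2$ and $\ln n_1/\ln\ln n\to\infty$;
- $k$ is fixed and $\log_2 n_s\ge2\sqrt{\log_2 n\,\log_2\log_2 n}$.

Unbalanced bipartite graphs are studied further, with unequal list sizes, in [3, 14].

For equal parts, Alon [1] proved $\mathrm{ch}(K_{m*k})=\Theta(k\ln m)$. The formula $\mathrm{ch}(K_{m*k})\sim k\ln m$ as $m,k\to\infty$ is due to Shabanov [13] when $\ln k=o(\ln m)$, and to Alon [2] in general.

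Alon [2] also showed that $c(m)=\lim_{k\to\infty}\mathrm{ch}(K_{m*k})/k$ exists, and remarked that determining it for every $m$ seems very difficult. Exact results give $c(1)=c(2)=1$ [8], $c(3)=4/3$ [10] and $c(4)=3/2$ [11]. Noel, West, Wu and Zhu [12] showed that $8/5\le c(5)\le2$ and $5/3\le c(6)\le7/3$. They asked for $\mathrm{ch}(K_{m*k})$ for small $m$, beginning with $m=5$.

### New results

The parameter $\rho$ ignores the fact that $V_i$ can use at most $n_i$ colours. We build this in as follows. Call $x\in\mathbb R^s$ *$r$-feasible* if $\sum_i x_i=1$ and $0\le x_i\le n_i/r$ for all $i$. Define
$$I(r)=\min_{x\ r\text{-feasible}}\ \sum_{i=1}^s x_i\ln\frac{x_i}{p_i(r)},\qquad R=\sup\{r>0:\ rI(r)\le\ln n\}.$$
Terms with $x_i=0$ are zero, terms with $x_i>0=p_i(r)$ are infinite, and an empty minimum is infinite.

The function $I$ is nondecreasing, and $I(1)\le\ln2$. Hence $R\ge1$, and $rI(r)\le\ln n$ for every $r<R$. Jensen's inequality gives $I(r)\ge-\ln P(r)$, and no vector is $r$-feasible when $r>M$. By (1),
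$$R\le\min\{\rho,M\}. \tag{2}$$

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is a constant $K_\varepsilon$ such that, for all $k$ and all part sizes,
$$(1-\varepsilon)R-K_\varepsilon k\ \le\ \mathrm{ch}(G)\ \le\ R+12k .$$
Consequently $\mathrm{ch}(G)\sim R$ whenever $\mathrm{ch}(G)/k\to\infty$, and $\mathrm{ch}(G)=\Theta(R+k)$ always.

With few parts the formula simplifies.

**Corollary 2.** Let $\mu=\min\{\rho,M\}$. If $\ln k=o(\ln\mu)$, then $\mathrm{ch}(G)\sim\mu$. In particular, for fixed $k$ we have $\mathrm{ch}(G)\sim\min\{\rho,M\}$ whenever $n_1\to\infty$.

For fixed $k$, the condition $n_1\to\infty$ is necessary for $\mathrm{ch}(G)\to\infty$, because $\mathrm{ch}(G)\le M+1$. Corollary 2 contains both theorems of [9]. For $K_{m*k}$ one has $R=\rho=\ln m/\ln\frac k{k-1}$, so Theorem 1 also contains the formula of [13, 2].

The simpler formula fails in general. Take $t$ parts of size $t$, one part of size $t^3$, and one of size $n=t^{3t^2}$. Let $r=\alpha t^2$ with $\alpha>1$ fixed. The $t$ small parts have total $p$-mass $t^{-1+o(1)}$ and can carry total $x$-mass at most $1/\alpha$. The part of size $t^3$ has $p$-mass $t^{-2+o(1)}$. Thus $I(r)\sim(2-1/\alpha)\ln t$, while $-\ln P(r)\sim\ln t$. So $\mathrm{ch}(G)\sim R\sim2t^2$, whereas $\min\{\rho,M\}\sim3t^2$.

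When $\mathrm{ch}(G)=O(k)$, a different quantity appears. Give each nonempty $S\subseteq[m]$ a cost $w_S\ge0$. A *cover* is a family of such sets with union $[m]$. A *fractional cover* is a vector $x\ge0$ with $\sum_{S\ni v}x_S\ge1$ for all $v\in[m]$. Let $\tau(w)$ be the least cost of a cover, and $\tau^*(w)$ the least cost $w\cdot x$ of a fractional cover. Let $g(m)$ be the least constant such that $\tau(w)\le g(m)\tau^*(w)$ for all $w$. Every point lies in a set of cost at most $\tau^*(w)$, so $g(m)\le m$.

**Theorem 3.** For all $m,k\ge1$,
$$g(m)k-m\ \le\ \mathrm{ch}(K_{m*k})\ \le\ g(m)k+2^{6m+13}.$$

Thus Alon's limit is $c(m)=g(m)$. It is rational and computable: it is the maximum, over the finitely many vertices $x$ of the fractional cover polyhedron, of the rational linear program $\max\{\tau(w):w\ge0,\ w\cdot x\le1\}$.

**Theorem 4.** For $2\le m\le6$ we have $g(m)=2-2/m$. Hence
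$$\mathrm{ch}(K_{5*k})=\tfrac85k+O(1),\qquad \mathrm{ch}(K_{6*k})=\tfrac53k+O(1).$$

This answers the first two cases of the question in [12] up to an additive constant. For unequal parts with $\mathrm{ch}(G)=O(k)$, we obtain only the order of magnitude.

## 2. The upper bound in Theorem 1

We split the colours at random among the parts, as in [1, 9], and keep a random reserve, as in [2]. The additional point is that $V_0$ may take any colour that the other parts leave unused.

Put $r=\lfloor R\rfloor+1$, so that $rI(r)>\ln n$. Write $p_i=p_i(r)$ and $P=P(r)$. We need three facts.

**(a)** $P<1$. Otherwise $x_i=p_i/P$ is $r$-feasible and gives $I(r)\le0$.

**(b)** $p_i\le1/2$ for $i\ge1$. If $n_i<r$, then $p_i\le(\ln r)/r<1/2$. If $n_i\ge r$, the $i$th unit vector is $r$-feasible, so
$$p_i^r\le e^{-rI(r)}<1/n\le 1/n_i=(1-p_i)^r.$$

**(c)** Draw $r$ independent labels, each equal to $i\in[s]$ with probability $p_i$ and to $0$ with probability $1-P$. The probability that $0$ does not occur and each $i\in[s]$ occurs at most $n_i$ times is at most $e^{-rI(r)}<1/n$.

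Fact (c) is a case of Csiszár's inequality [7], and we include the proof. Discard the indices with $p_i=0$. The frequency vector $x$ of any sequence in the event is $r$-feasible, so the event is empty if $I(r)=\infty$. Otherwise let $x^*$ attain $I(r)$. Every $x_i^*$ is positive, because $x\ln x$ has derivative $-\infty$ at $0$. First-order optimality gives $\sum_i x_i\ln(x_i^*/p_i)\ge I(r)$ for every $r$-feasible $x$. So each sequence in the event has probability at most $e^{-rI(r)}$ times its probability under independent sampling from $x^*$. Summing over sequences proves (c).

Now let all lists have size $\ell=r+12s\le R+12k$, and put $\delta=6s/\ell$. Independently *reserve* each colour with probability $\delta$. Label the unreserved colours independently as in (c).

A vertex of $V_i$, with $i\ge1$, *fails* if its list has no colour labelled $i$. By (b) and the inequality $e^{p}\le(1-p)^{-1}$, this has probability
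$$(1-p_i+\delta p_i)^\ell\le(1-p_i)^\ell e^{2\delta p_i\ell}\le(1-p_i)^{\ell-12s}=1/n_i .$$
By Markov's inequality, the probability that more than $2s$ vertices fail is less than $1/2$.

A vertex is *poor* if the number $X$ of reserved colours in its list is at most $2s$. This has probability at most
$$3^{2s}\,\mathbb E\,3^{-X}=9^s(1-2\delta/3)^\ell\le(9e^{-4})^s<6^{-s}.$$
Conditional on a vertex failing, its colours are still independent, and each is reserved with probability at least $\delta$. So the probability that some failed vertex is poor is at most $s6^{-s}$.

A vertex of $V_0$ is *endangered* if it is poor, its list has no label $0$, and its list has each label $i\in[s]$ at most $n_i$ times. A poor vertex has at least $r$ unreserved colours. Condition on the reserve and apply (c) to $r$ of them. This shows that a given vertex is endangered with probability at most $6^{-s}/n$.

Since $1/2+(s+1)6^{-s}<1$, there is an outcome in which at most $2s$ vertices fail, no failed vertex is poor, and no vertex is endangered. For $i\ge1$, give each vertex of $V_i$ that does not fail a colour labelled $i$. Give the failed vertices distinct reserved colours.

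So far we have used at most $2s$ reserved colours, at most $n_i$ colours labelled $i$, and no colour labelled $0$. No vertex of $V_0$ is endangered, so each has an unused colour in its list. This completes the colouring. ∎

## 3. The lower bound in Theorem 1

We use two constructions, according to the size of the largest part.

### 3.1. No dominant part

The first construction uses random lists and a blow-up of the palette, following [1, 2, 9]. We choose the blow-up factor separately for each part.

**Proposition 5.** For all $\varepsilon\in(0,1)$ and $B\ge1$ there is a constant $K$ such that $\ln n\le B\rho$ and $\rho\ge Kk$ imply $\mathrm{ch}(G)>(1-\varepsilon)\rho$.

*Proof.* Let $\psi(p)=-\ln(1-p)$. Choose $\delta\in(0,1)$ so small that, for all $0\le p\le1-e^{-B}$,
$$(1+\delta)^2p<1\quad\text{and}\quad\psi\big((1+\delta)^2p\big)\le(1+\varepsilon/2)\psi(p). \tag{3}$$
Put $\lambda=1+1/\delta$ and $p_i=p_i(\rho)$. Fix a palette of $\lfloor\lambda\rho\rfloor$ colours.

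We claim that there is $N_0=N_0(\varepsilon,B)$ with the following property. If $0\le i\le s$ and $n_i\ge N_0$, then $V_i$ can be given lists from the palette, of size at least $(1-\varepsilon)\rho$, that force it to use more than $(1+\delta)\lambda\rho p_i$ colours.

To prove this, put
$$L=\ln n_i,\quad d=\lceil\rho/L^2\rceil,\quad \rho'=\rho/d,\quad b=\lfloor\lambda\rho'\rfloor,\quad h=\lceil(1-\varepsilon)\rho'\rceil .$$
Below, $o(1)$ refers to $L\to\infty$ and is uniform in $\rho$.

- If $d=1$, then $\rho'\ge L/B$ and $\psi(dp_i)=L/\rho'\le B$.
- If $d\ge2$, then $\rho'\ge L^2/2$ and $dp_i\le L/\rho'\le2/L$.

In both cases $\rho'\to\infty$, and for large $L$ we have
$$dp_i\le1-e^{-B},\qquad \psi(dp_i)\le(1+o(1))L/\rho',\qquad b-h\ge(\lambda-1)\rho' .$$

Take $b$ disjoint blocks of $d$ colours in the palette. Independently give each vertex of $V_i$ the union of a uniformly random set of $h$ blocks. These lists have size $hd\ge(1-\varepsilon)\rho$.

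Let $U$ be a set of at most $(1+\delta)\lambda\rho p_i$ blocks. Then $|U|/(b-h)\le(1+\delta)^2dp_i$. By (3), for large $L$ a given list avoids $U$ with probability at least
$$\Big(1-\frac{|U|}{b-h}\Big)^h\ge\exp\Big(-\big((1-\varepsilon)(1+\varepsilon/2)+o(1)\big)L\Big)\ge n_i^{-1+\varepsilon/2}.$$
So the probability that some such $U$ meets every list is at most $2^b\exp(-n_i^{\varepsilon/2})$. Since $b\le\lambda L^2$, this is less than $1$ for large $L$. The claim follows.

Use these lists on the parts with $n_i\ge N_0$, and give every other vertex the whole palette. The parts with $n_i<N_0$ have $\sum p_i\le k(\ln N_0)/\rho$, which is at most $1/\lambda$ if we take $K=\lambda\ln N_0$. Different parts use disjoint sets of colours. A proper colouring would therefore need more than $(1+\delta)\lambda\rho(1-1/\lambda)=\lambda\rho$ colours, which is impossible. ∎

### 3.2. One dominant part

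The second construction uses several palettes of geometrically increasing size. Its building block is a blow-up of the classical lists from [8].

**Lemma 6.** Let $N\ge2$ and $\ell,j\ge1$ be integers. A set of $2^{j+1}\ell$ colours has a family of at most $N$ subsets, each of size at least $\ell$, such that any set meeting all of them has size at least
$$\min\{N,\ \ell,\ 2^j(\ln N)/(8j)\}.$$

*Proof.* If $N\le2^j$, take $N$ disjoint $\ell$-sets. Otherwise put
$$h=\min\big\{\ell,\ \max\{1,\lfloor(\ln N)/(2j)\rfloor\}\big\}.$$
Take $2^jh$ disjoint blocks of size $\lceil\ell/h\rceil\le2\ell/h$, and take all unions of $h$ blocks. If $h=1$, there are $2^j<N$ unions. If $h>1$, there are at most $(e2^j)^h\le e^{2jh}\le N$.

A set meeting every union meets more than $(2^j-1)h\ge2^{j-1}h$ blocks. Since $h=\ell$ or $h\ge(\ln N)/(4j)$, the bound follows. ∎

**Proposition 7.** For every $\varepsilon\in(0,1)$ there is $B\ge1$ such that $rI(r)\le\ln n$ and $Br\le\ln n$ imply $\mathrm{ch}(G)\ge(1-\varepsilon)r-s$.

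*Proof.* Write $p_i=p_i(r)$, $P=P(r)$ and $\ln^+y=\max\{0,\ln y\}$. There is an $r$-feasible $x$ with
$$\sum_i x_i\ln^+(x_i/p_i)\le(\ln n)/r+1. \tag{4}$$
Indeed, if $P>1$, take $x_i=p_i/P$. If $P\le1$, take a minimiser for $I(r)$ and use $\sum_i x_i\ln^+(p_i/x_i)\le P\le1$.

Put $u_i=\lfloor(1-\varepsilon)rx_i\rfloor$ and $\ell=\sum_iu_i\ge(1-\varepsilon)r-s$. We may assume $\ell\ge1$. We construct lists of size at least $\ell$ that admit no proper colouring. Parts with $x_i=0$ receive arbitrary lists and are ignored below.

For the remaining indices, $n_i\ge2$. Put $C_i=x_i/p_i$. Since $rp_i\le\ln n_i$,
$$u_i\le\min\{n_i,\ \ell,\ C_i\ln n_i\}. \tag{5}$$
Let $j_i$ be the least integer $j\ge1$ with $2^j\ge8jC_i$. It is bounded when $C_i$ is bounded, and $j_i\ln2\sim\ln C_i$ as $C_i\to\infty$. So there is $A=A(\varepsilon)>0$ with
$$\ln\big(e\,2^{j_i+1}j_i(j_i+1)\big)\le(1+\varepsilon)\ln^+C_i+A. \tag{6}$$

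Take disjoint palettes $X_j$ of size $2^{j+1}\ell$. By Lemma 6 and (5), we can give $V_i$ lists inside $X_{j_i}$ that force it to use at least $u_i$ colours. Every proper colouring of $V_1\cup\dots\cup V_s$ then uses at least $U_j=\sum_{i:\,j_i=j}u_i$ colours of $X_j$, for each $j$.

Let $\mathcal F$ be the family of all $\ell$-sets with exactly $U_j$ elements in each $X_j$. Every such colouring uses all the colours of some member of $\mathcal F$. It suffices to show that $|\mathcal F|\le n$, since every member of $\mathcal F$ can then be used as a list on $V_0$.

Since $\sum_{j\ge1}1/(j(j+1))=1$, Gibbs' inequality gives $\sum_jU_j\ln(\ell/U_j)\le\sum_jU_j\ln(j(j+1))$. Using (6) and then (4), we obtain
$$
\begin{aligned}
\ln|\mathcal F|&\le\sum_jU_j\ln\frac{e\,2^{j+1}\ell}{U_j}\le\sum_iu_i\ln\big(e\,2^{j_i+1}j_i(j_i+1)\big)\\
&\le(1-\varepsilon)r\sum_ix_i\big((1+\varepsilon)\ln^+C_i+A\big)\\
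&\le(1-\varepsilon^2)\ln n+(A+1)r .
\end{aligned}
$$
This is at most $\ln n$ if we take $B=(A+1)/\varepsilon^2$. ∎

### 3.3. Conclusion

**Proof of the lower bound in Theorem 1.** Take $B$ from Proposition 7, and then $K\ge1$ from Proposition 5. Put $K_\varepsilon=K$.

If $\ln n\ge BR$, apply Proposition 7 with $r$ increasing to $R$. Otherwise $\ln n\le B\rho$ by (2). If $\rho\ge Kk$, Proposition 5 gives $\mathrm{ch}(G)>(1-\varepsilon)\rho\ge(1-\varepsilon)R$. If $\rho<Kk$, the claimed lower bound is negative. ∎

**Proof of Corollary 2.** The hypothesis gives $\mu\to\infty$ and $k=o(\mu)$. The upper bound follows from Theorem 1 and (2).

For the lower bound, fix $\varepsilon\in(0,1)$ and let $\mu$ be large. If $\ln n\le\rho/\varepsilon$, Proposition 5 gives $\mathrm{ch}(G)>(1-\varepsilon)\mu$. So assume $\ln n>\rho/\varepsilon\ge\mu/\varepsilon$. By Theorem 1, it suffices to show that $r=(1-\varepsilon)\mu$ satisfies $rI(r)\le\ln n$. By (1), we have $\ln n\ge-\mu\ln P(\mu)$.

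Suppose first that $P(\mu)\le2k(\ln\mu)/\mu$. Then $\ln n\ge(1-o(1))\mu\ln\mu$. Since $r\le M-s$, there is an $r$-feasible vector supported on indices with $n_i\ge2$. These indices satisfy $p_i(r)\ge1-2^{-1/r}\ge1/(2r)$. Hence $rI(r)\le r\ln(2r)\le\ln n$.

Otherwise, the indices with $n_i<\mu$ contribute at most half of $P(\mu)$. Take $x_i=0$ on these indices and $x_i$ proportional to $p_i(\mu)$ on the others. This vector is $\mu$-feasible, so
$$I(r)\le I(\mu)\le\ln\frac2{P(\mu)}\le1+\frac{\ln n}{\mu}.$$
Therefore $rI(r)\le\mu+(1-\varepsilon)\ln n\le\ln n$.

Finally, $\rho\ge\log_2n_1$ and $M\ge n_1$. So $n_1\to\infty$ implies $\mu\to\infty$, which gives the statement for fixed $k$. ∎

## 4. Proof of Theorem 3

Write $g=g(m)$. We use two standard facts from linear programming.

**Lemma 8.**

(i) If $\tau^*(w)=1$, there is an optimal fractional cover $x$ with at most $m$ nonzero coordinates. Moreover, $w_S\le1$ whenever $x_S>0$.

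(ii) (Carr and Vempala [6].) For every fractional cover $x$ there is a random cover $\mathcal P$ with $\Pr(S\in\mathcal P)\le gx_S$ for all $S$.

*Proof.* (i) Take a basic optimal solution $x$. If $w_S>1$ and $x_S>0$, then $x+x_S(x-e_S)$ is a cheaper fractional cover, where $e_S$ is the unit vector of $S$.

(ii) Consider the closed convex set of vectors that dominate a convex combination of indicator vectors of covers. If $gx$ lay outside it, a separating hyperplane would give $w\ge0$ with $g\,w\cdot x<\tau(w)$. This contradicts the definition of $g$. ∎

Identify each part of $K_{m*k}$ with $[m]$. In this section the parts are indexed by $i\in[k]$.

### 4.1. Lower bound

Let $r=\mathrm{ch}(K_{m*k})$. Take any $w$ with $\tau^*(w)=1$, and take $x$ as in Lemma 8(i). For each $S$, create $\lceil rx_S\rceil$ colours of type $S$, each of weight $w_S$. Their total weight is at most $r+m$.

In every part, give vertex $v$ all the colours whose type contains $v$. Each list has size at least $r$, so there is a proper colouring. The types used on any one part form a cover, so $k\tau(w)\le r+m$. Taking the supremum over $w$ gives $r\ge gk-m$.

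### 4.2. Upper bound

We choose a cover of each part and use Hall's theorem to give all the chosen sets distinct colours. Hall's condition will follow from a bound on a quadratic form that has only boundedly many large eigenvalues.

Put
$$q=2^m,\qquad\kappa=4q^2,\qquad D=400q\kappa^2=6400q^5 .$$
Let every list $L(v)$ have size at least $gk+qD/2$. We show that a proper colouring exists. This suffices, since $qD/2+1\le2^{6m+13}$.

**Step 1: random covers.** Let $\Omega$ be the set of all colours. For $S\subseteq[m]$, let $T_{i,S}$ be the set of colours $c$ such that the vertices of part $i$ with $c$ in their list are exactly those of $S$. For each $i$, these $q$ sets partition $\Omega$. Write $t_{i,S}=|T_{i,S}|$.

Each point of $[m]$ lies in $q/2$ sets $S$. Hence the numbers $(t_{i,S}-D)^+/(gk)$, for $S\ne\emptyset$, form a fractional cover. By Lemma 8(ii) there is a distribution $\pi_i$ on covers such that
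$$b_{i,S}:=\Pr_{\mathcal P\sim\pi_i}(S\in\mathcal P)\le(t_{i,S}-D)^+/k. \tag{7}$$
Below, $j$ ranges over the pairs $(i,S)$ with $b_{i,S}>0$. There are at most $kq$ such pairs, and each has $t_j>D$.

**Step 2: a quadratic form.** In $\mathbb R^\Omega$ put
$$u_j=\mathbf 1_{T_j}/t_j,\qquad Q=\sum_jb_ju_ju_j^{\mathsf T}.$$
For fixed $i$, Cauchy–Schwarz and the disjointness of the sets $T_{i,S}$ give $\sum_{j=(i,S)}t_j\langle u_j,y\rangle^2\le\|y\|^2$. By (7), all eigenvalues of $Q$ therefore lie in $[0,1]$. Also by (7),
$$\operatorname{tr}Q=\sum_jb_j/t_j\le q. \tag{8}$$
Let $Y$ be the span of the eigenvectors of $Q$ with eigenvalue greater than $1/2$. Then $\dim Y\le2q$.

For $W\subseteq\Omega$ put $\sigma(W)=|W|-\mathbf 1_W^{\mathsf T}Q\mathbf 1_W$. We claim that
$$\sigma(W)\ge D/4\qquad\text{whenever }|W|\ge D. \tag{9}$$
For nonempty $T_{i,S}$, write $a_{i,S}=|W\cap T_{i,S}|$ and $\theta_{i,S}=a_{i,S}/t_{i,S}$. By (7),
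$$\sigma(W)\ge\frac1k\sum_i\sum_S\Big(a_{i,S}-(t_{i,S}-D)^+\theta_{i,S}^2\Big).$$
Dropping subscripts, a summand equals $a$ if $t\le D$, and equals $a(1-\theta)+D\theta^2$ otherwise. In either case it is at least $\min\{a/2,D/4\}$, as one sees by comparing $\theta$ with $1/2$. So each inner sum is at least $\min\{|W|/2,D/4\}$. This proves (9).

**Step 3: rounding.** We use a martingale form of Beck–Fiala rounding [5]; compare [4]. We modify the distributions $\pi_i$ step by step, never enlarging their supports. Let $z_{i,S}$ be the current probability that the cover of part $i$ contains $S$, so that initially $z=b$. Put
$$\Delta=\sum_j(z_j-b_j)u_ju_j^{\mathsf T}.$$
We maintain the condition
$$y^{\mathsf T}\Delta y'=0\qquad\text{for all }y,y'\in Y. \tag{10}$$
It amounts to at most $(\dim Y)^2\le\kappa$ homogeneous linear equations in $z-b$.

Suppose more than $\kappa$ of the $\pi_i$ are not point masses. Choose $\kappa+1$ of these, and choose two covers in the support of each. Transferring mass within each pair gives $\kappa+1$ free parameters, so some nonzero direction preserves (10). Move forwards or backwards in this direction until some mass becomes zero. Choose between the two moves at random, so that the expected change is zero.

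Each step shrinks a support. After boundedly many steps, all but at most $\kappa$ of the $\pi_i$ are point masses. From now on, $z$ and $\Delta$ denote the final values.

The process is a martingale, and each step changes at most $(\kappa+1)q\le5q^3$ of the coordinates $z_j$. Apply Cauchy–Schwarz to each step and use the orthogonality of martingale increments. For any fixed vectors $v_j$ in a Euclidean space, this gives
$$\mathbb E\Big\|\sum_j(z_j-b_j)v_j\Big\|^2\le5q^3\sum_j\operatorname{Var}(z_j)\|v_j\|^2\le5q^3\sum_jb_j\|v_j\|^2. \tag{11}$$
The last inequality holds because $0\le z_j\le1$ and $\mathbb Ez_j=b_j$.

Define a seminorm $\nu$ on $\mathbb R^\Omega$ by
$$\nu(y)^2=\sum_j\frac{b_j}{t_j}\langle u_j,y\rangle^2 .$$
If $\nu(y)=0$ then $Qy=0$, so $\nu$ is a Euclidean norm on $Y$. Fix a $\nu$-orthonormal basis $(y_\alpha)$ of $Y$.

Apply (11) with $v_j=u_ju_j^{\mathsf T}$ in the Frobenius norm, using (8) and $t_j>D$. Apply it also with $v_j=\langle u_j,y_\alpha\rangle u_j$. We get
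$$\mathbb E\|\Delta\|_F^2\le5q^4/D,\qquad\mathbb E\|\Delta y_\alpha\|^2\le5q^3 .$$
So some outcome satisfies $D\|\Delta\|_F^2+\sum_\alpha\|\Delta y_\alpha\|^2\le15q^4\le\kappa^2$. Fix this outcome. Then
$$\|\Delta\|_{\mathrm{op}}\le\kappa/\sqrt D,\qquad\|\Delta y\|\le\kappa\,\nu(y)\quad\text{for all }y\in Y. \tag{12}$$

**Step 4: Hall's condition with a surplus.** Let $|W|\ge D$, $f=\mathbf 1_W$ and $\sigma=\sigma(W)$. Write $f=y+h$ with $y\in Y$ and $h\perp Y$. The eigenvalues of $Q$ are at most $1$ on $Y$ and at most $1/2$ on $Y^\perp$, so $\|h\|^2\le2\sigma$.

By (8) we have $\nu(f)^2\le q$. Also $\nu(h)^2\le h^{\mathsf T}Qh/D\le\|h\|^2/D$. Hence $\nu(y)\le\sqrt q+\|h\|/\sqrt D$. Using (10), (12) and finally (9), we obtain
$$
\begin{aligned}
f^{\mathsf T}\Delta f&=2h^{\mathsf T}\Delta y+h^{\mathsf T}\Delta h
\le2\kappa\sqrt q\,\|h\|+\frac{3\kappa\|h\|^2}{\sqrt D}\\
&\le2\kappa\sqrt{2q\sigma}+\frac{6\kappa\sigma}{\sqrt D}
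\le\frac{(4\sqrt{2q}+6)\kappa}{\sqrt D}\,\sigma
\le\frac{10\sqrt q\,\kappa}{\sqrt D}\,\sigma=\frac\sigma2 .
\end{aligned}
$$
Therefore
$$\sum_jz_j\Big(\frac{|W\cap T_j|}{t_j}\Big)^2=f^{\mathsf T}(Q+\Delta)f\le|W|-\frac\sigma2\le|W|-\frac D8. \tag{13}$$

**Step 5: the colouring.** Call part $i$ *exceptional* if $\pi_i$ is not a point mass. The exceptional parts contain at most $\kappa m\le D/8$ vertices. Colour these greedily with distinct colours.

Every other part $i$ has a chosen cover $\mathcal P_i$. Let $J$ be the set of pairs $(i,S)$ with $i$ not exceptional and $S\in\mathcal P_i$. Then $z_j=1$ for $j\in J$. For nonempty $J'\subseteq J$, the set $W=\bigcup_{j\in J'}T_j$ has more than $D$ elements, so (13) gives $|J'|\le|W|-D/8$.

Thus the sets $T_j$, for $j\in J$, satisfy Hall's condition even after the colours already used are deleted. Choose distinct unused representatives $c_j\in T_j$. Colour each vertex $v$ of a non-exceptional part $i$ with $c_{i,S}$, for some $S\in\mathcal P_i$ containing $v$. This colour lies in $L(v)$, and different parts receive disjoint sets of colours. ∎

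## 5. Proof of Theorem 4

For the lower bound, let $[m]$ cost $2$ and let every proper subset cost $1$. Then $\tau=2$. Weight $1/(m-1)$ on each $(m-1)$-set shows that $\tau^*\le m/(m-1)$. So $g(m)\ge2-2/m$.

For the upper bound we use induction on $m$. Clearly $g(1)=1$. Also $g(2)=1$, because every fractional cover of two points costs at least $\min\{w_{\{1,2\}},\,w_{\{1\}}+w_{\{2\}}\}$.

Let $3\le m\le6$ and $\gamma=2-2/m$. Suppose that $\tau^*(w)=1$ and $\tau(w)>\gamma$. Take $x$ as in Lemma 8(i), and put $z_S=w_Sx_S$, so that $\sum_Sz_S=1$. The set $[m]$ is not in the support of $x$, because $w_{[m]}\ge\tau(w)>1$.

Fix $S$ in the support. Put $j=m-|S|$, $b=g(j)$ and $a=\gamma-b$. By induction, $a>0$. The other sets in the support fractionally cover the $j$ points outside $S$ at cost $1-z_S$. So those points can be covered at cost at most $b(1-z_S)$, and
$$\gamma<w_S+b(1-z_S).$$
That is, $w_S>a+bz_S$. In particular $z_S>0$ and $1/x_S>b+a/z_S$. By Cauchy–Schwarz,
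$$\frac{1+m(m-2)z_S}{x_S}>\Big(\sqrt b+\sqrt{m(m-2)a}\Big)^2. \tag{14}$$

The right side of (14) is at least $(m-1)(m-j)$. For $j\le2$ it equals $(m-1)^2$. The remaining cases are as follows.

| $(m,j)$ | $b$ | $m(m-2)a$ | right side of (14) | $(m-1)(m-j)$ |
|---|---|---|---|---|
| $(4,3)$ | $4/3$ | $4/3$ | $16/3$ | $3$ |
| $(5,3)$ | $4/3$ | $4$ | $>9.9$ | $8$ |
| $(5,4)$ | $3/2$ | $3/2$ | $6$ | $4$ |
| $(6,3)$ | $4/3$ | $8$ | $>15.8$ | $15$ |
| $(6,4)$ | $3/2$ | $4$ | $>10.3$ | $10$ |
| $(6,5)$ | $8/5$ | $8/5$ | $32/5$ | $5$ |

Hence $(m-1)|S|x_S<1+m(m-2)z_S$ for every $S$ in the support. The support has at most $m$ sets, and $\sum_S|S|x_S\ge m$ because $x$ is a fractional cover. Summing over the support gives
$$m(m-1)\le(m-1)\sum_S|S|x_S<m+m(m-2)=m(m-1),$$
a contradiction. So $g(m)=2-2/m$. The statements about choice numbers now follow from Theorem 3. ∎
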